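# NMR Logic Gates of Quadratic Duration for Homonuclear Spin Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A logic gate in a homonuclear spin system must refocus all unwanted interactions without applying soft pulses to two coupled spins at the same time. Existing schemes that respect this constraint grow exponentially with the number $c$ of different pulse patterns needed for the spectator spins. For $N$ fully coupled spins $c=N-2$, and for a chain $c$ is the range of the couplings. We show that the true cost is quadratic. A simple sequence lasts about $c^2$ soft-pulse lengths, and a more elaborate one lasts $(\tfrac12+o(1))c^2$. To leading order the second uses no more pulses than the Walsh–Hadamard schemes, which need simultaneous pulses. We also prove that, for both kinds of system, every sequence of $\pi$ pulses must last at least $(0.41-o(1))c^2$ soft-pulse lengths.

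## 1 Introduction

A large NMR quantum computer would contain many nuclei of the same species, addressed by frequency-selective ("soft") pulses. While two active spins $I$ and $S$ evolve under their mutual coupling, every other coupling and every chemical shift has to be refocused, so that the "spectator" spins end where they began. Soft pulses are slow, and two of them applied together to coupled spins create unwanted multi-spin coherences [1]. This Letter asks how long refocusing must take when such overlaps are forbidden.

Linden, Kupče and Freeman [1], following [2], met the constraint with nested cascades of pulses. These need $2^{N-1}$ time segments for $N$ fully coupled spins. For a chain whose couplings extend over $\ell$ bonds, their recursion needs $2^{\ell+1}$ segments however long the chain is. Schemes based on Hadamard matrices [3,4] are far shorter, but they pulse coupled spins simultaneously. The two approaches are compared in [5].

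Later work has kept this division. Walsh functions refocus $c$ spins with about $c^2/2$ pulses [6], and graph colouring extends such schemes to arbitrary networks [3,7] and to higher order [8], always with simultaneous pulses. Syncopated sequences [9] are exponential in the number of colours. The Gray-code sequences of Brown and Lidar [10] pulse one colour at a time, but take $2^c$ steps. Pulse counts have been minimised within particular families of sign matrices [10,11]. We know of no earlier quadratic lower bound that allows arbitrary pulse timings.

We use the same idealisation as [1]. The spins are weakly coupled,

$$\mathcal H=\sum_i\omega_iI_z^i+\sum_{i<j}2\pi J_{ij}I_z^iI_z^j ,\tag{1}$$

and a hard $\pi$ pulse inverts all of them instantaneously. A soft $\pi$ pulse acts on one spin and lasts a time $\tau$. While the coupled neighbours of that spin are left alone, they only add a constant to its resonance offset. An ideal refocusing pulse then acts as an instantaneous $\pi$ rotation at its centre. Soft pulses on coupled spins may not overlap, and hard pulses fall between soft ones.

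The sense of precession of spin $i$ is $\sigma(t)f_i(t)$. Here $\sigma=\pm1$ changes sign at each hard pulse, and the "row" $f_i=\pm1$ changes sign at the centre of each soft pulse on spin $i$. The terms of (1) commute. A sequence of duration $T$ that gives each spin an even number of $\pi_x$ pulses therefore refocuses the unwanted interactions exactly, whatever their strengths, when

$$\int_0^T\sigma f_i\,dt=0\ \ \text{for every spin},\qquad \int_0^Tf_if_j\,dt=0\ \ \text{for every coupled pair except }IS .\tag{2}$$

These conditions do not depend on the initial sign of a row. What remains is evolution under $2I_zS_z$ for a time $\int f_If_S\,dt$, whose ratio to $T$ we call the efficiency. Stretching all the pulse times by a common factor preserves (2) and creates no overlaps. This time can thus be set to the odd multiple of $1/(2J_{IS})$ required for a controlled-not gate.

Following Jones and Knill [3], we give the spins colours $0,1,\dots,c$, so that $I$ and $S$ have colour 0 and no other coupled pair shares a colour. Spectators of the same colour receive the same pulses. A fully coupled system has $c=N-2$. In a chain of range $\ell$, with $I$ and $S$ adjacent, we count $IS$ as one site and colour the sites cyclically, which gives $c=\ell$. We shall prove three statements.

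**(A)** *If a Hadamard matrix of order $h$ exists and $c\le 2h-2$, then (2) can be met with efficiency 1, two hard pulses and $T=4h\lceil c/2\rceil\tau$.*

**(B)** *As $c\to\infty$, (2) can be met with efficiency $1-o(1)$ and $T\le(\tfrac12+o(1))c^2\tau$. Each spin receives at most $(\tfrac12+o(1))c$ pulses, hard pulses included.*

**(C)** *If all couplings among $Q$ mutually coupled spins are refocused, those spins receive at least $0.41Q^2-Q/2$ soft pulses in total, even if overlaps are allowed. If overlaps are forbidden, $T\ge(0.41Q^2-Q/2)\tau$.*

A fully coupled system and a long chain both contain such a set with $Q=c+1$. For both, the shortest duration therefore satisfies

$$(0.41-o(1))\,c^2\ \le\ T_{\min}/\tau\ \le\ (0.5+o(1))\,c^2 ,\tag{3}$$

to be compared with $2^{c+1}$ segments for the cascades. From now on $\tau$ is the unit of time, and a "slot" is a unit interval that can hold a soft pulse.

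As an example of (A), take eight fully coupled spins, with spectators $A_1,A_2,A_3,B_1,B_2,B_3$. The three non-constant Hadamard rows

$$\begin{array}{ccccc}H_1:&+&+&-&-\\H_2:&+&-&-&+\\H_3:&+&-&+&-\end{array}$$

lead to the following train of soft pulses, applied back to back:

$$B_1B_2B_3\quad B_1A_2A_3\quad B_1B_2B_3\quad A_1B_2A_3 .\tag{4}$$

The train is played twice and followed by a hard pulse. It is then played twice with $A$ and $B$ interchanged, and followed by a second hard pulse. This takes 48 slots, where the cascades have 128 segments.

In general, put $\rho=\lceil c/2\rceil$ and take non-constant rows $H_1,\dots,H_\rho$ of a normalised Hadamard matrix of order $h$. The vectors

$$x_{\alpha\varepsilon}(b)=(-1)^{\varepsilon b}H_\alpha(\lfloor b/2\rfloor),\qquad \varepsilon=0,1,\quad 0\le b<2h,$$

are mutually orthogonal and have zero sum. Extend each to period $4h$ by setting $X(b)=x(b)$ and $X(b+2h)=(-1)^bx(b)$ for $0\le b<2h$. Label the non-zero colours by the pairs $(\alpha,\varepsilon)$, and divide the sequence into $4h$ windows of $\rho$ slots. Colour $(\alpha,\varepsilon)$ is pulsed in slot $\alpha$ of window $b$ when $X_{\alpha\varepsilon}(b+1)\ne X_{\alpha\varepsilon}(b)$. Since $X_{\alpha1}(b)=(-1)^bX_{\alpha0}(b)$, exactly one of the two labels uses that slot, so nothing overlaps. Colour 0 receives no soft pulses.

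Consider two colours with sequences $X$ and $X'$, the slot of the second coming $\Delta\ge0$ places after that of the first. Adding up the windows gives

$$\int ff'\,dt=(\rho-\Delta)\sum_bX(b)X'(b)+\Delta\sum_bX(b+1)X'(b).\tag{5}$$

The first sum vanishes by orthogonality. In the second, the terms $b$ and $b+2h$ cancel for each $b=0,\dots,2h-1$. (Sequences with this property are known in communications as zero-correlation-zone sequences [12].) Also $X(0)=X(2h)$, and $X$ has zero sum on each half, so $f$ integrates to zero over each half. This refocuses the couplings to colour 0, and hard pulses at $T/2$ and $T$ refocus all the chemical shifts. That proves (A). Paley's matrices [13] allow $h=(\tfrac12+o(1))c$, so $T=(1+o(1))c^2$.

To halve the duration and prove (B), we arrange the colours in groups and write each row as a product $f=Fg$. A slow factor $F$ will refocus the couplings between groups, and a fast factor $g$ those within a group.

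The slow factors come from Paley's conference matrix in negacyclic form [13,14]. Let $q\equiv3\pmod 4$ be prime and put $v=q+1$. Let $\zeta$ be a primitive element of $GF(q^2)$, and let $\chi$ be the quadratic character of $GF(q)$, with $\chi(0)=0$. The form $[x,y]=(x^qy-xy^q)/(\zeta-\zeta^q)$ takes values in $GF(q)$ and is bilinear, alternating and non-degenerate. Put $C(d)=\chi([1,\zeta^d])$. Then $C(d)=0$ exactly when $v$ divides $d$, and

$$C(d+v)=-C(d),\qquad C(-d)=-(-1)^dC(d),\qquad \sum_{b=0}^{v-1}C(b)C(b+d)=0\quad(v\nmid d).\tag{6}$$

The first relation holds because $\zeta^v$ is a non-square in $GF(q)$. The second follows from $[1,\zeta^{-d}]=-\zeta^{-vd}[1,\zeta^d]$ and $\chi(-1)=-1$. For the third, $[1,x]$ and $[1,\zeta^dx]$ are independent linear forms, so the product of their characters sums to zero over $GF(q^2)$. That sum is $q-1$ times the one in (6).

Let $Z(d)=(-1)^{d/v}$ when $v$ divides $d$, and $Z(d)=0$ otherwise. For $u=\pm1$ we fill in the zeros of $C$ by defining

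$$E_{a,u}(b)=C(b-a)+u(-1)^bZ(b-a)=\pm1 .$$

When $a\not\equiv a'\pmod v$, the relations (6) give

$$\sum_{b=0}^{v-1}E_{a,u}(b)E_{a',u'}(b)=u(-1)^aC(a-a')+u'(-1)^{a'}C(a'-a)=(u-u')(-1)^aC(a-a').\tag{7}$$

The fast factors come from a maximal-length shift-register sequence [15]. Fix $P=2^m\ge4$ and put $n=P-2$. Let $\gamma$ be a primitive element of $GF(P)$, let $\psi(x)=(-1)^{\mathrm{Tr}\,x}$, and set $y_i(b)=\psi(\gamma^{b-i})$ for $i=1,\dots,n$. A non-trivial additive character sums to $-1$ over the non-zero field elements. Hence, for $i<j$,

$$\sum_{b=0}^{P-2}y_i(b)y_j(b)=\sum_{b=0}^{P-2}y_i(b+1)y_j(b)=-1 .\tag{8}$$

We can now lay out the sequence. Put $k=\lceil c/(2Pn)\rceil$ and form $K=2kP$ groups of $n$ rows, enough for all the non-zero colours. A group has a label $(r,\varepsilon,l)$, with $r$ an integer modulo $P$, $\varepsilon\in\{0,1\}$ and $0\le l<k$. We add two special groups, for which $g=1$. One has $f_I$ and $f_S$ as rows 1 and 2, and the other has the hard-pulse function $\sigma$ as its only row. Spectators of colour 0 copy $I$. Take the smallest $q$ for which $v\ge K+3$.

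The sequence consists of $v$ blocks of length $L$, and each block consists of $P$ frames, numbered from 0. A frame contains, in this order:

- a *guard* of $4n$ slots;
- three slots reserved for $I$, $S$ and $\sigma$;
- $2k$ *cells* of $3n$ slots, labelled $(\varepsilon,l)$;
- $Pn$ *bands* of length $k+2D$, labelled $(r,i)$ and ordered so that $i$ increases for each $r$.

The margin $D$ will be chosen below and depends only on $P$.

Consider row $i$ of group $(r,\varepsilon,l)$. Its cell is $(\varepsilon,l)$, and its *tick* in each frame is the point $D+l+\tfrac12$ of band $(r,i)$. Its fast factor $g_i$ has period $L$. For $\varepsilon=0$ it is defined by three rules, in which a change within a slot is made at the centre of the slot:

1. In slot $i$ of its cell in frame $r$, it takes the value $+1$.
2. In slot $2n+i$ of its cell in frame $r+1$, it takes the value $y_i(0)$.
3. At its tick in frame $r+1+b$, for $b=0,\dots,P-2$, it passes from $y_i(b)$ to $y_i(b+1)$.

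For $\varepsilon=1$ we apply the same rules and then multiply by a square wave, which is $+1$ at the start of frame $r$ and changes sign at every tick of the row. The period is still $L$, since $P$ is even. In any frame, band $(r,i)$ is therefore used either by the $k$ groups with $\varepsilon=0$ or by the $k$ groups with $\varepsilon=1$, and never by both. It is this sharing that fills almost all the available time.

To define the slow factor of the row, let $\theta\in(0,L)$ be the centre of slot $n+i$ of its cell in frame $r$. For the special rows, $\theta$ is the centre of the reserved slot in frame 0. Number all the groups $\alpha=0,\dots,K+1$ in order of increasing $\theta$. Let $\mu_i(t)$ start at $-1$, change sign in slots $i$, $n+2i$ and $3n+i$ of the first guard, stay at $+1$ until $t=L$, and satisfy $\mu_i(t+L)=-\mu_i(t)$. These positions are chosen so that

$$\int_0^{4n}\mu_i\,dt=1\qquad\text{for every }i.\tag{9}$$

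Row $i$ of group $\alpha$ has the slow factor

$$F(t)=C(d)+\mu_i(t)Z(d),\qquad d=\lfloor(t-\theta)/L\rfloor-\alpha .\tag{10}$$

This can change sign only at $t\equiv\theta\pmod L$, or in the first guard of block $\alpha+1$, which no other group uses. Pulses of different rows thus never overlap. Since $F(t+vL)=-F(t)$, every row has an odd number of sign changes in the sequence. Each spin therefore receives an even number of pulses, soft and hard together.

Rows in different groups are exactly orthogonal. To see this, write $t=bL+\phi$ with $0\le\phi<L$. Then (10) becomes

$$F(bL+\phi)=E_{a,\,\mu_i(\phi)}(b),\qquad a=\begin{cases}\alpha+1,&\phi<\theta,\\ \alpha,&\phi\ge\theta.\end{cases}$$

Take row $i$ of group $\alpha$ and row $j$ of group $\alpha'>\alpha$. Because $\theta'>\theta$, we have $1\le a'-a\le K+2<v$ for every $\phi$, so (7) applies. The fast factors do not depend on $b$, and hence

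$$\int_0^{vL}ff'\,dt=\int_0^Lg(\phi)g'(\phi)\,[\mu_i(\phi)-\mu_j(\phi)]\,(-1)^aC(a-a')\,d\phi .\tag{11}$$

The bracket vanishes outside the first guard. Inside it all the other factors are constant, so the integral is zero by (9). Since $\sigma$ forms a group of its own, all chemical shifts are refocused as well. The argument uses only that each $g$ has period $L$ and is constant on the first guard.

Now take rows $i<j$ of one ordinary group. The sum of $F_iF_j$ over the blocks is $v-1+\mu_i\mu_j$ in the first guard. It is zero between the two values of $\theta$, by (7), and there $g_ig_j=1$. Everywhere else it equals $v$. Thus

$$G_{ij}\equiv\frac1v\int_0^{vL}f_if_j\,dt=\int_0^Lg_ig_j\,d\phi-(j-i)+\frac{g_i(0)g_j(0)}{v}\int_0^{4n}(\mu_i\mu_j-1)\,d\phi .\tag{12}$$

Fix a position in the frame outside the cell of the group, and sum $g_ig_j$ over the $P$ frames. Up to a common sign from the square waves, one frame contributes $+1$ and the others contribute one of the sums (8). The total is zero. Only the cell therefore contributes to the first integral on the right of (12), and the signs within the cell do not depend on $l$. It follows that $G_{ij}$ is independent of $l$, and that

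$$|G_{ij}|\le3nP+3n\tag{13}$$

for all $k$ and $D$.

We remove this residue by displacing the pulses at the ticks, in the same way in every block. Delaying such a pulse of row $i$ by $\eta$, with $|\eta|\le D$, adds exactly $2\eta\,g_ig_j$ to $G_{ij}$, where the signs are read just before the pulse. This is because $F_iF_j=1$ in the band, and no other row of the group is pulsed there. The displacements thus act linearly on the $n(n-1)/2$ numbers $G_{ij}$. We claim that this linear map is onto.

For row $i$, label frame $r$ by $x=0$ and frame $r+1+b$ by $x=\gamma^{b-i}$, so that $x$ runs through $GF(P)$. The row has a pulse at its tick exactly when $\psi((1+\gamma)x)=-(-1)^\varepsilon$. Just before the tick,

$$g_ig_j=\kappa_{ij}\,\psi(x)\psi(u_{ij}x),\qquad u_{ij}=\begin{cases}\gamma^{i-j},&j>i,\\ \gamma^{i-j+1},&j<i,\end{cases}$$

where $\kappa_{ij}=1$ for $j>i$ and $\kappa_{ij}=(-1)^\varepsilon$ for $j<i$. For fixed $i$, the $u_{ij}$ run once through $GF(P)\setminus\{0,1,\gamma\}$. Moreover $u_{ij}u_{ji}=\gamma$.

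Suppose that numbers $\Lambda_{ij}=\Lambda_{ji}$, $i\ne j$, are orthogonal to the effect of every displacement. Define $\lambda_i(u_{ij})=\kappa_{ij}\Lambda_{ij}$, and let $\lambda_i$ vanish at $0$, $1$ and $\gamma$. Then, for every $i$ and $x$,

$$\bigl[1-(-1)^\varepsilon\psi((1+\gamma)x)\bigr]\sum_u\lambda_i(u)\psi(ux)=0 .$$

The characters are linearly independent, so $\lambda_i(u)=(-1)^\varepsilon\lambda_i(u+1+\gamma)$.

Let $U$ be the set of $u$ at which some $\lambda_i$ is non-zero. It avoids $0$, $1$ and $\gamma$. It is closed under $u\mapsto u+1+\gamma$ and, by the symmetry of $\Lambda$, under $u\mapsto\gamma/u$. It is therefore closed under $u\mapsto u^*=\gamma/u+1+\gamma$. In characteristic two,

$$\frac{u^*+1}{u^*+\gamma}=\gamma\,\frac{u+1}{u+\gamma}.\tag{14}$$

The ratio $(u+1)/(u+\gamma)$ is non-zero on $U$, and $\gamma$ is primitive. If $U$ were not empty, repeating (14) would lead to an element for which the ratio is 1, which would require $\gamma=1$. Hence $\Lambda=0$, and the map is onto.

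The map depends only on $P$ and $\varepsilon$. By (13), all the $G_{ij}$ can therefore be cancelled by displacements bounded in terms of $P$ alone, and we take $D$ to be that bound. We use the same displacements for all $l$. The $k$ pulses in a band then move together and stay inside it, so no overlap arises and (11) still vanishes. All the conditions (2) now hold exactly.

It remains to count. Keep $P$ fixed and let $c\to\infty$. The prime number theorem for arithmetic progressions gives $v=(1+o(1))K$, so

$$T=vP\,[\,4n+3+6kn+Pn(k+2D)\,]=\Bigl(\frac12+\frac4n+o(1)\Bigr)c^2 .\tag{15}$$

In each block a spin receives at most $P/2$ pulses at ticks, three other soft pulses and one hard pulse. The guards add six pulses over the whole sequence. The total is at most $v(P/2+4)+6=(\tfrac12+5/n+o(1))c$. The calculation leading to (12), applied to $I$ and $S$, gives $\int f_If_S\,dt\ge T-v-8n$, so the efficiency tends to 1. Since $n$ may be taken as large as we please, (B) follows.

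We turn to the lower bound, which we prove for an arbitrary network. Let $\Gamma$ be the graph of the refocused couplings. Choose real unit vectors $\mathbf d$ and $\mathbf e_i$, with $\mathbf e_i\perp\mathbf e_j$ whenever distinct spins $i$ and $j$ are not joined in $\Gamma$. Put

$$w_i=(\mathbf d\cdot\mathbf e_i)^2,\qquad Q=\sum_iw_i,\qquad M=\sum_iw_iM_i ,$$

where $M_i$ is the number of soft pulses on spin $i$, and suppose $Q>0$. For (C), take $\mathbf e_i=\mathbf d$ on the mutually coupled set, and give the other spins orthonormal vectors perpendicular to $\mathbf d$. Then $Q$ is the size of the set and $M$ is its pulse count. In general the largest possible $Q$ is the Lovász number of the complement of $\Gamma$, and the tensor product used next is also taken from Lovász [16].

Rescale time so that the sequence occupies $[0,1]$, and set $f_i=0$ outside this interval. By (2), the vectors $\mathbf e_i\otimes f_i$ are orthonormal. Bessel's inequality, applied to $\mathbf d\otimes e^{2\pi\mathrm i\xi t}$ on $[0,1]$, and Plancherel's theorem give

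$$0\le\Phi(\xi)\equiv\sum_iw_i|\hat f_i(\xi)|^2\le1,\qquad\int_{-\infty}^{\infty}\Phi\,d\xi=Q .\tag{16}$$

The rows must therefore occupy a wide band of frequencies. On the other hand, $f_i(t)$ and $f_i(t+u)$ can have opposite signs only if a pulse lies between the two times. This happens on a set of $t$ of measure at most $M_i|u|$, so

$$\sum_iw_i\int f_i(t)f_i(t+u)\,dt\ \ge\ Q-(2M+Q)|u| .\tag{17}$$

Average (17) with the triangular density $a^{-1}(1-|u|/a)$ on $[-a,a]$. The mean of $|u|$ is $a/3$, and the Fourier transform of the density is $(\sin\pi a\xi/\pi a\xi)^2$. Using (16), and writing $(\cdot)_+$ for the positive part, we obtain

$$Q-\frac a3(2M+Q)\ \le\ \int\Phi(\xi)\Bigl(\frac{\sin\pi a\xi}{\pi a\xi}\Bigr)^2d\xi\ \le\ \frac Q{20}+\frac2{\pi a}\int_0^\infty\Bigl(\frac{\sin^2y}{y^2}-\frac1{20}\Bigr)_+dy .\tag{18}$$

The function $\sin^2y/y^2$ is at most $1/20$ for $y\ge\sqrt{20}=4.47\ldots$. The same holds on $[\pi,\sqrt{20}]$, where it is increasing towards its maximum at $4.49\ldots$. It exceeds $1/20$ on $[0,2.5]$. The last integral in (18) is therefore at most

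$$\int_0^\pi\frac{\sin^2y}{y^2}\,dy-\frac{2.5}{20}=\mathrm{Si}(2\pi)-0.125<1.294 ,$$

where $\mathrm{Si}(2\pi)=1.4181\ldots$ is the sine integral. The last term of (18) is thus less than $0.824/a$. Choosing $a=7/(4Q)$ gives $2M+Q\ge\frac{12}{7}(0.95-0.471)Q^2>0.82\,Q^2$, that is,

$$M\ \ge\ 0.41\,Q^2-Q/2 .\tag{19}$$

So far overlaps have been allowed. If they are forbidden, the spins being pulsed at any instant are mutually uncoupled. Their vectors $\mathbf e_i$ are then orthonormal, and their weights add up to at most 1. Integrating over the sequence, in the original units, gives $\tau M\le T$. This proves (C) and completes the proof of (3).

The table gives some sequence lengths, counted in segments or slots.

| $c$ | Cascades [1] | Gray code [10] | Sequence (A) | Bound (C), $Q=c+1$ |
|---|---|---|---|---|
| 6 | 128 | 64 | 48 | 16.5 |
| 10 | 2 048 | 1 024 | 160 | 44.1 |
| 14 | 32 768 | 16 384 | 224 | 84.7 |
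| 22 | 8 388 608 | 4 194 304 | 528 | 205.3 |

The cascades remain shorter than (A) for the three-bond chain of [1]. Sequence (B) is an asymptotic construction, and (A) is the one suited to molecules of realistic size. All these results assume ideal $\pi$ pulses and neglect relaxation, and the sequences have not been tested experimentally.

In summary, keeping the soft pulses on coupled spins apart does not require a sequence of exponential length. For $N$ fully coupled spins the shortest duration lies asymptotically between $0.41N^2\tau$ and $0.5N^2\tau$. The same holds for a long chain, with the coupling range in place of $N$. The upper value is reached with the leading-order pulse count of the Walsh schemes. By (19), no arrangement of $\pi$ pulses, simultaneous or not, can lower that count asymptotically by more than 18%. Whether the exact constant is $\tfrac12$ remains open.
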